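\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\title{The optimal exponent in the remainder of\\ Beurling's prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Suppose that a system of Beurling integers satisfies
$N(x)=Ax+O(x/\log^\gamma x)$. For every $\gamma>3/2$ we find the
supremum $\delta(\gamma)$ of the exponents $\alpha$ for which this
implies $\psi(x)=x+O(x/\log^\alpha x)$. It is given by an extremal
problem for measures on the circle, which also gives the best
exponent in the lower bound for $|\zeta(1+it)|$. We show that
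$\delta(\gamma)\asymp\gamma-3/2$ near Beurling's threshold, and that
$\delta(\gamma)=\gamma-2+(2-4/\pi+o(1))/\gamma$ for large $\gamma$.
\end{abstract}

\section{Introduction}

A system of Beurling primes is an unbounded sequence of real numbers
$1<p_1\le p_2\le\cdots$. Their finite products, counted with
multiplicity, are the integers of the system. Let $N(x)$ and $\pi(x)$
count the integers and the primes up to $x$, and put
\[
\psi(x)=\sum_{p_j^k\le x}\log p_j,\qquad
\zeta(w)=\prod_j(1-p_j^{-w})^{-1}.
\]
Much of the theory concerns what can be said about the primes when
we know only that
\begin{equation}
\label{hyp} N(x)=Ax+O\left(\frac{x}{\log^\gamma x}\right),\qquad A>0.
\end{equation}

\begin{thmabc}[Beurling \cite{Be}]
If (\ref{hyp}) holds with $\gamma>3/2$, then $\psi(x)\sim x$.
\end{thmabc}

Examples of Beurling and of Diamond \cite{Di} show that this fails for
$\gamma=3/2$. The quantitative problem is to find the exponents
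$\alpha>0$ for which (\ref{hyp}) implies
\begin{equation}
\label{pnt} \psi(x)=x+O\left(\frac{x}{\log^\alpha x}\right),
\end{equation}
or equivalently $\pi(x)=\operatorname{li}(x)+O(x/\log^{1+\alpha}x)$.
By a theorem of Nyman \cite{Ny}, whose proof was corrected by Debruyne
and Vindas \cite{DV}, estimate (\ref{hyp}) holds for all $\gamma$ if
and only if (\ref{pnt}) holds for all $\alpha$. For fixed $\gamma>3$,
Wegmann \cite{We} obtained every $\alpha<\gamma/3-1$. Recently
Schlage-Puchta and Schwerdt \cite{SS} obtained
$\alpha=\min\{(\gamma-2)/6,1/198\}$ for $\gamma>2$. We know of no
earlier estimate of the form (\ref{pnt}) for $3/2<\gamma\le2$. The book
\cite{DZ} gives a general account of the subject.

The best exponent turns out to be governed by the following extremal
problem. Throughout the paper $\gamma>3/2$ and
\[
\beta=\gamma-1.
\]
A \emph{profile} is a measurable family $(\mu_s)_{s>0}$ of symmetric
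probability measures on $\mathbb R/2\pi\mathbb Z$. We write
\[
c_k(s)=\int\cos k\theta\,d\mu_s(\theta),\qquad
Z_k(s)=\int_0^sc_k(y)\,dy.
\]
A profile is \emph{admissible} if for every $k\ge1$ there are
$0<\tau_k\le\tau_k'\le\infty$ such that
\begin{gather}
\label{A1} \beta s+Z_k(s)\le1\quad\text{for }0\le s<\tau_k,\\
\label{A2} c_k=-1\ \text{ a.e. on }(\tau_k,\tau_k'),\qquad
c_k=0\ \text{ a.e. on }(\tau_k',\infty).
\end{gather}
Taking the supremum over all admissible profiles and all $s$, we define
\[
\kappa=\kappa(\gamma)=\sup\bigl(-Z_1(s)\bigr),\qquad
\delta=\delta(\gamma)=\frac{\gamma-1}{1+\kappa}.
\]

\begin{thm}
\label{T1} Suppose (\ref{hyp}) holds with $\gamma>3/2$. Then
(\ref{pnt}) holds for every $\alpha<\delta(\gamma)$. Moreover, for
every $\eps>0$,
\[
|\zeta(\sigma+it)|\gg|t|^{-\kappa(\gamma)-\eps}
\qquad(\sigma\ge1,\ |t|\ge1).
\]
\end{thm}

Neither exponent can be improved.

\begin{thm}
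\label{T2} For every $\gamma>3/2$ there is a system of Beurling primes
which satisfies (\ref{hyp}), but for which (\ref{pnt}) fails for every
$\alpha>\delta(\gamma)$, and for which
$|\zeta(1+it)|=t^{-\kappa(\gamma)+o(1)}$ along a sequence $t\to\infty$.
\end{thm}

The next theorem makes these results explicit. Put
\[
\Delta_c(\gamma)=\frac{\gamma(\gamma-1-c)}{\gamma+1-c}
=\gamma-2+\frac{2(1-c)}{\gamma+1-c}.
\]

\begin{thm}
\label{T3} There is an absolute constant $a>0$ such that, for all
$\gamma>3/2$,
\[
\max\left\{a\Bigl(\gamma-\frac32\Bigr),\ \Delta_{1/\sqrt2}(\gamma)\right\}
\le\delta(\gamma)\le
\Delta_{1/2}(\gamma)=\frac{\gamma(2\gamma-3)}{2\gamma+1}.
\]
As $\gamma\to\infty$,
\[
\delta(\gamma)=\gamma-2+\frac{2-4/\pi}{\gamma}+O(\gamma^{-4/3}).
\]
\end{thm}

Thus a power of the logarithm is saved in the whole range of
Theorem A. For example,
\[
0.255<\delta(2)\le0.4,\qquad 1.177<\delta(3)<1.286,\qquad
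8.056<\delta(10)<8.096.
\]
We do not obtain a closed formula for $\kappa(\gamma)$, and we do not
decide whether (\ref{pnt}) holds at the endpoint
$\alpha=\delta(\gamma)$.

The definition of a profile has the following meaning. For a large
frequency $t$, the measure $\mu_s$ describes the angles $t\log p$ of
the primes with $\log p\approx t^s$, so that
$|\zeta(1+t^{-s}+ikt)|\approx t^{Z_k(s)}$. A bias in the $k$th
harmonic normally produces a relative error of about $t^{Z_k(s)-s-1}$
in $N(x)$ at $\log x\approx t^s$. Condition (\ref{A1}) says that
(\ref{hyp}) tolerates this error. The values $0$ and $-1$ in
(\ref{A2}) correspond to a regular point and to a simple zero of
$\zeta$, which leave no trace in $N(x)$.

Several of our tools are classical. Non-negative cosine polynomials
are used as in the proofs of Theorem A (see \cite{DZ,SS}), and Lemma
\ref{Llarge} is a large values argument of Hal\'asz--Montgomery type.
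Comparing sums over primes with values of a Dirichlet series and its
high derivatives to the right of the line $\Re w=1$ is familiar from
the pretentious approach; see Koukoulopoulos \cite{Ko}. The positivity
of the coefficients of $\zeta(w)/\zeta(w+h)$ gives (\ref{Qnorm}) below
in the same way as in Zacharovas \cite[Lemma 2.2]{Za}. Our example
combines periodic perturbations of the primes, as in \cite{Be,Di},
with the rapidly increasing frequencies of Diamond, Montgomery and
Vorhauer \cite{DMV}.

\section{Proofs}

We write $z=\sigma+it$, and $\widehat f(z)=\int_0^\infty
f(v)e^{-zv}\,dv$. For a system satisfying (\ref{hyp}) put
\[
\nu(dv)=e^{-v}\,d\psi(e^v),\qquad
E(v)=e^{-v}N(e^v)-A\ll(1+v)^{-\gamma}.
\]
For $\sigma>0$ let
\begin{gather*}
F(z)=\zeta(1+z)=\exp\int e^{-zv}\,\frac{\nu(dv)}v,\qquad
D(z)=-\frac{F'(z)}{F(z)}=\int e^{-zv}\,\nu(dv),\\
G(z)=\frac{zF(z)}{1+z}=A+z\widehat E(z).
\end{gather*}
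The function $G$ is continuous for $\sigma\ge0$. We fix an integer
$q>\beta$ and a number $b$ with $1/2<b<\min\{\beta,1\}$. Unless stated
otherwise, implied constants may depend on the system and on the
parameters that have been fixed.

We begin with the basic properties of profiles.

\begin{lem}
\label{Lprofile} We have $1/\beta<\kappa<\infty$ and
$\delta\le\Delta_{1/2}(\gamma)$. Every admissible profile satisfies
$Z_k\le1/\gamma$ and $\tau_k'\le1/\delta$. Furthermore,
\begin{equation}
\label{tau} \tau_k'>\tau_k\quad\Longrightarrow\quad
\tau_k'\le\min\{\tau_{2k},1/\beta\}.
\end{equation}
\end{lem}

\begin{proof}
Before $\tau_k$ we have $Z_k(s)\le\min\{s,1-\beta s\}\le1/\gamma$, and
afterwards $Z_k$ does not increase. The Fej\'er kernel is
non-negative, so
\begin{equation}
\label{fejer} s+2\sum_{1\le j<n}\Bigl(1-\frac jn\Bigr)Z_{jk}(s)\ge0.
\end{equation}
If $\tau_k'>\tau_k$, then $c_{2jk}=1$ a.e. on $(\tau_k,\tau_k')$ for
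all $j\ge1$, whence $\tau_{2jk}\ge\tau_k'$. For $s<\tau_k'$,
inequality (\ref{fejer}) with $2k$ in place of $k$ now gives
$s+(n-1)(1-\beta s)\ge0$. Letting $n\to\infty$ we obtain (\ref{tau}).

For $s<\tau_1$, inequality (\ref{fejer}) gives
$s+2(1-1/n)(1-\beta s)+n/\gamma\ge0$. Fixing $n$ with
$2(1-1/n)\beta>1$, we see that $\tau_1$ is bounded in terms of
$\gamma$. So is $\tau_1'$, and hence $\kappa<\infty$. The image of an
admissible profile under $\theta\mapsto k\theta$ is admissible.
Therefore $Z_k\ge-\kappa$, and (\ref{A1}) gives
$\tau_k\le(1+\kappa)/\beta=1/\delta$. By (\ref{tau}) the same bound
holds for $\tau_k'$.

Finally let $S=1/\Delta_{1/2}(\gamma)$. Take for $\mu_s$ the unit mass
at $\pi$ if $s<1/\gamma$, the measure $(1-\cos\theta)\,d\theta/2\pi$
if $1/\gamma<s<S$, and the uniform measure if $s>S$. This profile is
admissible, with $\tau_1=\tau_1'=S$ and $\tau_k=\tau_k'=1/\gamma$ for
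$k\ge2$. Hence $S\le1/\delta$ and
\[
\kappa\ge-Z_1(S)=\frac{2\gamma-1}{\gamma(2\gamma-3)}>\frac1\beta.
\qedhere
\]
\end{proof}

In Lemmas \ref{Lbasic}--\ref{Lwiener} the system is assumed to satisfy
(\ref{hyp}).

\begin{lem}
\label{Lbasic} The function $G$ has no zeros with $\sigma\ge0$. For
$0<\sigma\le1$ we have $F(\sigma)\asymp1/\sigma$,
$|D(z)|\le D(\sigma)\ll1/\sigma$, and
\begin{align}
\label{low} &G'(z)/G(z)\ll\sigma^{b-1},\quad
D(z)\ll|z|^{-1}+\sigma^{b-1}&&(|t|\le1),\\
\label{high} &F'(z)\ll|t|\sigma^{b-1},\quad
F^{(q)}(z)\ll|t|\sigma^{\beta-q}&&(|t|\ge1).
\end{align}
\end{lem}

\begin{proof}
The bound for $E$ gives $\widehat E\ll1$, $\widehat E'\ll\sigma^{b-1}$
and $\widehat E^{(q-1)},\widehat E^{(q)}\ll\sigma^{\beta-q}$. This
proves (\ref{high}) and $F(\sigma)\asymp1/\sigma$. If $F(it)=0$ with
$t\ne0$, then $F(\sigma+it)\ll\sigma^b$. Choose $n$ with
$2(1-1/n)b>1$. As $\sigma\to0$ we contradict the inequality
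\[
\log F(\sigma)+2\sum_{1\le k<n}\Bigl(1-\frac kn\Bigr)
\log|F(\sigma+ikt)|\ge0.
\]
Since $G(0)=A$, it follows that $G$ has no zeros. The remaining
estimates follow from $D=1/(z(1+z))-G'/G$ and
$G'=\widehat E+z\widehat E'$.
\end{proof}

The next lemma links the zeta function to the extremal problem.

\begin{lem}
\label{Llimit} Let $T_n\to\infty$ and $1\le t_n\le T_n$. After passing
to a subsequence, there is an admissible profile such that, for each
$k\ge1$,
\[
\frac{\log|F(T_n^{-s}+ikt_n)|}{\log T_n}\longrightarrow Z_k(s)
\]
locally uniformly in $s\ge0$. If $s_0>1/\beta$,
$\beta s_0+Z_1(s_0)>1$ and $\sigma_n=T_n^{-s_0+o(1)}$, then
$\sigma_n|D(\sigma_n+it_n)|\le T_n^{-\eta}$ for some $\eta>0$ and all
large $n$.
\end{lem}

\begin{proof}
We omit the index $n$ from $T_n$ and $t_n$. The quotients in the lemma
tend to $0$ at $s=0$. Their derivatives are
$\sigma\Re D(\sigma+ikt)\ll1$, where $\sigma=T^{-s}$. So along a
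subsequence they converge to Lipschitz functions $Z_k$, and for $k=0$
the limit is $Z_0(s)=s$. If $\sum a_k\cos k\theta$ is a non-negative
polynomial, then $\sum a_kZ_k$ is non-decreasing, because $\nu\ge0$.
Apply this to a countable dense family of such polynomials. By
Herglotz's theorem the derivatives $c_k=Z_k'$ come from a profile. In
particular $|c_k|\le1$.

Fix $k$, put $Y(s)=\beta s+Z_k(s)$, and suppose that $Y(s_0)>1$. Let
$P(\sigma)=\sum_{j<q}a_j\sigma^j$ be the Taylor polynomial of
$F(\sigma+ikt)$ about $\sigma=T^{-s_0}$, expanded in powers of
$\sigma$. Let $0<\xi<s_0$. For $\sigma=T^{-s}$ with $|s-s_0|\le\xi$,
estimate (\ref{high}) gives
\begin{equation}
\label{taylor}
|F(\sigma+ikt)-P(\sigma)|+\sigma|F'(\sigma+ikt)-P'(\sigma)|
\ll_kT^{1-\beta s_0+2q\xi}.
\end{equation}
If $\xi$ is small, this is less than
$|F(\sigma+ikt)|=T^{Z_k(s)+o(1)}$ by a power of $T$. All norms on the
polynomials of degree less than $q$ are equivalent, so the maximum of
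$|P|$ on $[\sigma,2\sigma]$ is comparable to $\max_j|a_j|\sigma^j$.
Hence
\begin{equation}
\label{newton}
Z_k(s)=\lim\max_{0\le j<q}\Bigl(\frac{\log|a_j|}{\log T}-js\Bigr)
\qquad(|s-s_0|<\xi).
\end{equation}
Thus near $s_0$ the function $Z_k$ is convex and piecewise linear, and
its slopes are non-positive integers. They can only be $-1$ and $0$.

It follows that $Y$ is convex on each component of the set $\{Y>1\}$.
No component is bounded, since $Y$ would equal $1$ at both of its
ends. Therefore $\{Y>1\}=(\tau_k,\infty)$ for some
$0<\tau_k\le\infty$, and (\ref{A1}) and (\ref{A2}) hold.

Under the assumptions of the last assertion we have $s_0>\tau_1$, and
so $s_0>\tau_1'$ by (\ref{tau}). Thus $Z_1$ is constant on
$|s-s_0|<\xi$ if $\xi$ is small. Using (\ref{newton}) at
$s=s_0-\xi/2$, we get
$|a_j|\sigma_n^j\le T^{Z_1(s_0)-\xi/2+o(1)}$ for $j\ge1$. Together with
(\ref{taylor}), this shows that $\sigma_n|F'(\sigma_n+it)|$ is less
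than $|F(\sigma_n+it)|$ by a power of $T$.
\end{proof}

\begin{lem}
\label{Lpoint} Fix $\eps,C_0>0$. There is $\eta>0$ such that the
following holds for all large $T$ and $1\le|t|\le T$.
\begin{enumerate}
\item[(a)] If $0\le\sigma\le1$, then $|F(z)|\ge T^{-\kappa-\eps}$.
\item[(b)] If $T^{-C_0}\le\sigma\le T^{-1/\beta-\eps}$ and
$|F(z)|\ge T^{1+\eps}\sigma^\beta$, then $\sigma|D(z)|\le T^{-\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $t>0$. Fix $C$. By Lemma \ref{Llimit}, a sequence of
counterexamples to (a) with $\sigma\ge T^{-C}$ would give an admissible
profile with $Z_1(s)\le-\kappa-\eps$ for some $s$. This is impossible.
For $\sigma<T^{-C}$ we have $F(z)-F(T^{-C}+it)\ll T^{1-bC}$ by
(\ref{high}). So (a) follows on taking $C$ large and using the first
case with $\eps/2$.

If (b) failed for every $\eta$, there would be a sequence of points
satisfying its hypotheses with $\sigma=T^{-s_0+o(1)}$ and
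$\sigma|D(z)|\ge T^{-o(1)}$. In the limit $s_0\ge1/\beta+\eps$ and
$\beta s_0+Z_1(s_0)\ge1+\eps$, contrary to Lemma \ref{Llimit}.
\end{proof}

A pointwise bound for $1/F$ is not enough for Theorem \ref{T1}, since
many frequencies might contribute at once. We show next that only a
few of them matter.

\begin{lem}
\label{Llarge} Fix $\eps,C_0>0$, and then a sufficiently small
$\eta>0$. For large $T$ and $T^{-C_0}\le\sigma\le T^{-1/\beta-\eps}$,
the set
\[
\Omega(\sigma)=\{t\in[1,T]:\ \sigma|D(\sigma+it)|\ge T^{-\eta}\}
\]
has measure $O(\sigma T^{4\eta})$.
\end{lem}

\begin{proof}
The function
\[
\Theta(t)=\sigma^2|D(\sigma+it)|^2\,\frac{\log|F(\sigma+it)|}{\log T}
\]
is a product of Fourier transforms of finite positive measures, so it
is positive definite. The last factor is $O(1)$, and $\Theta(0)\ll1$.

Apply Lemma \ref{Lpoint}(b) with $\eps/4$, recalling that
$\beta>1/2$. We obtain $\eta_1>0$ such that for $1\le|t|\le T$ either
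$\sigma|D(z)|\le T^{-\eta_1}$ or $|F(z)|\le T^{-\eps/4}$. In the second
case $\Theta(t)\le0$. Using (\ref{low}) for $|t|\le1$, we get the
one-sided bound
\[
\Theta(t)\le C\Bigl(\frac{\sigma^2}{\sigma^2+t^2}+T^{-\eta_2}\Bigr)
\qquad(|t|\le T),
\]
where $\eta_2=\min\{2\eta_1,1/\beta\}$. Let $\eta\le\eta_2/5$. On
$\Omega=\Omega(\sigma)$ the second case holds, so
$-\Theta(t)\gg T^{-2\eta}$ there. The Cauchy--Schwarz inequality for
positive definite functions gives
\[
T^{-4\eta}|\Omega|^2\ll\Bigl(\int_\Omega\Theta\Bigr)^2
\le\Theta(0)\int_\Omega\int_\Omega\Theta(t-t')\,dt\,dt'
\ll\sigma|\Omega|+T^{-\eta_2}|\Omega|^2.
\]
The last term can be absorbed in the left-hand side.
\end{proof}

For a function $H$ on a closed set $I\subset\mathbb R$, let $\|H\|_I$
be the infimum of the total variations of the complex measures
$\omega$ with $\int e^{-itv}\omega(dv)=H(t)$ on $I$. This is a Banach
algebra norm. We will use the standard inequality
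\begin{equation}
\label{carlson} \|H\|_{\mathbb R}\ll\|H\|_{L^2}^{1/2}\|H'\|_{L^2}^{1/2}.
\end{equation}
In this norm $1/G$ obeys the same bound as it does pointwise.

\begin{lem}
\label{Lwiener} Fix $\eps,C_0>0$. For large $T$ and
$T^{-C_0}\le\sigma\le1$,
\[
\|1/G(\sigma+i\,\cdot\,)\|_{[-T,T]}\ll T^{\kappa+\eps}.
\]
\end{lem}

\begin{proof}
The map $\sigma\mapsto G(\sigma+i\,\cdot\,)$ is continuous on $[0,1]$
for the norm $\|\cdot\|_{[-3,3]}$. Its values are invertible, by Lemma
\ref{Lbasic} and Wiener's theorem. So their inverses are bounded in
this norm. On $I=\{2\le|t|\le T-1\}$ the function $(1+z)/z$ has
bounded norm, by (\ref{carlson}). By a smooth partition of unity, and
since we may rename $T$ and $\eps$, it suffices to prove that
\[
W(\sigma):=\|1/F(\sigma+i\,\cdot\,)\|_I\ll T^{\kappa+5\eps}.
\]
For $\sigma\ge T^{-1/\beta-\eps}$ this follows from
$W(\sigma)\le F(\sigma)$ and $\kappa>1/\beta$.

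Choose $\eta\le\eps$ as in Lemma \ref{Llarge}. Suppose that
$T^{-C_0}\le\sigma<\sigma'\le T^{-1/\beta-\eps}$ and
$\sigma'\le\sigma T^{\eta/2}$. Put
\[
L(t)=\log F(\sigma'+it)-\log F(\sigma+it)
=-\int_\sigma^{\sigma'}D(y+it)\,dy.
\]
Then $\|L\|_{\mathbb R}\ll\log T$ and $L'\ll1/\sigma$. For
$1\le t\le T$,
\[
|L(\pm t)|\ll T^{-\eta}\log T
+\int_\sigma^{\sigma'}\mathbf 1_{\Omega(y)}(t)\,\frac{dy}y.
\]
By Lemma \ref{Llarge} and Markov's inequality, $|L(t)|\le T^{-\eta/2}$
for all $1\le|t|\le T$ outside a set of measure $O(\sigma T^{5\eta})$.

Fix an integer $J$ with $\eta(J-1)\ge C_0+1$, and write
\[
\frac1{F(\sigma+it)}=\frac{e^{L(t)}}{F(\sigma'+it)}
=\frac1{F(\sigma'+it)}\sum_{0\le j<J}\frac{L(t)^j}{j!}+R(t).
\]
By Lemma \ref{Lpoint}(a), the quantity $|R|+\sigma|R'|$ is
$O(T^{\kappa+\eps}\log^JT)$ on the exceptional set, and
$O(T^{\kappa+\eps-\eta(J-1)/2})$ elsewhere in $1\le|t|\le T$. Thus
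\[
\int_{1\le|t|\le T}\bigl(|R|^2+\sigma^2|R'|^2\bigr)\,dt
\ll\sigma T^{2\kappa+8\eps}.
\]
Multiply $R$ by a cutoff with bounded derivative which is supported in
$1\le|t|\le T$ and equals $1$ on $I$. Then (\ref{carlson}) gives
$\|R\|_I\ll T^{\kappa+4\eps}$. Consequently
\[
W(\sigma)\ll W(\sigma')\log^JT+T^{\kappa+4\eps}.
\]
A bounded number of such steps leads from $T^{-1/\beta-\eps}$ to any
smaller $\sigma\ge T^{-C_0}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The lower bound for $\zeta$ follows from Lemmas \ref{Lbasic} and
\ref{Lpoint}(a), being trivial for real parts above $2$. To prove
(\ref{pnt}), fix $0<\alpha<\delta$ and put
$\vartheta=\beta-\alpha(1+\kappa)>0$. Let $u=\log x$ be large, and let
\[
T=u^\alpha,\qquad\sigma_0=\frac1u,\qquad\sigma_1=u^{\eps-1},\qquad
Q(z)=\frac{G(z)}{G(z+\sigma_1)}.
\]
Here $0<\eps\le\vartheta/(2\beta)$ will be fixed below. Note that
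$T^{1+\kappa}=u^{\beta-\vartheta}$ and $\eps<1/2$.

We first show that $Q$ is close to $1$. If
$\sigma_0/2\le\sigma\le3u^{\vartheta/(2\beta)-1}$, then
$T^{1+\kappa}\sigma^\beta\ll u^{-\vartheta/2}$. Apply Lemma
\ref{Lpoint} with $3T$ in place of $T$ and $C_0=2/\alpha$. Part (a)
shows that the hypotheses of part (b) hold at all such points with
$1\le|t|\le3T$. So $\sigma|D(z)|$ is bounded there by a fixed negative
power of $u$. Now use
$\log Q(z)=-\int_0^{\sigma_1}(G'/G)(z+y)\,dy$, together with
(\ref{low}) when $|t|\le1$. We obtain an $\eta>0$, independent of
$\eps$, such that
\begin{equation}
\label{Qsmall} \log Q(z)\ll u^{-\eta}
\qquad(\sigma_0/2\le\sigma\le2\sigma_0,\ |t|\le3T).
\end{equation}
Fix in turn an integer $J\ge(\gamma+\alpha)/\eta$, then
$\eps\le\vartheta/J$, and then an integer $M\ge J\gamma/\eps$.

For a function $H(z)$ write
$\|H\|=\|H(\sigma_0+i\,\cdot\,)\|_{[-2T,2T]}$. We have
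\[
Q(z)=\frac{F(z)}{F(z+\sigma_1)}
\Bigl(1-\frac{\sigma_1}{z+\sigma_1}\Bigr)
\Bigl(1+\frac{\sigma_1}{1+z}\Bigr).
\]
The first factor is the Laplace transform of a positive measure,
because its logarithm is. So on a line with $\sigma\asymp\sigma_0$ its
norm is at most $F(\sigma)/F(\sigma+\sigma_1)\ll u^\eps$. The other
factors have norm at most $2$. Cauchy's formula on circles of radius
$\sigma_0/2$ gives
\begin{equation}
\label{Qnorm} \|Q^{(l)}\|\ll u^{l+\eps}\qquad(0\le l\le M).
\end{equation}
In the same way, Lemma \ref{Lwiener} and circles of radius
$\sigma_1/2$ give
\begin{equation}
\label{Gnorm} \Bigl\|\frac{d^l}{dz^l}\frac1{G(z+\sigma_1)}\Bigr\|
\ll T^\kappa u^{(1-\eps)l+\eps}\qquad(0\le l\le M).
\end{equation}

Fix a Schwartz function $\varphi\ge0$ of integral $1$ whose Fourier
transform $\Phi$ is supported in $[-2,2]$. Put
$\varphi_T(v)=T\varphi(Tv)$ and
\[
[H]=\sup_{v\in\mathbb R}\Bigl|\frac1{2\pi}\int
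H(\sigma_0+it)\Phi(t/T)e^{itv}\,dt\Bigr|.
\]
This seminorm satisfies
\[
[H_1H_2]\le\|H_1\|\,[H_2],\qquad
[\widehat f\,]\le\sup_v|f(v)|e^{-v/u},\qquad
[H]\ll T\sup_{|t|\le2T}|H(\sigma_0+it)|.
\]
From $G=A+z\widehat E$ and the bound for $E$ we get
$[G^{(j)}/(1+z)]\ll1+u^{j-\gamma}$. By Leibniz's rule and
(\ref{Gnorm}),
\[
\Bigl[\frac{Q^{(l)}}{1+z}\Bigr]\ll
T^\kappa u^\eps\bigl(u^{(1-\eps)l}+u^{l-\gamma}\bigr)
\ll T^\kappa u^{l-\gamma+\eps}\qquad(\gamma/\eps\le l\le M).
\]
For $1\le j<J$, every term of $(Q^j)^{(M)}$ contains a factor
$Q^{(l)}$ with $l\ge\gamma/\eps$. Bounding the other factors by
(\ref{Qnorm}), we find that
\[
\Bigl[\frac{(Q^j)^{(M)}}{1+z}\Bigr]\ll T^\kappa u^{M-\gamma+J\eps}
\le\frac{u^{M-1}}T.
\]
By (\ref{Qsmall}), the function $\log Q$ differs by $O(u^{-\eta J})$
from a fixed polynomial in $Q$ of degree less than $J$. By Cauchy's
formula, the $M$th derivative of the difference is
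$O(u^{M-\gamma}/T)$ on $\sigma=\sigma_0$, $|t|\le2T$. Since
$\alpha<\beta$, we conclude that
\begin{equation}
\label{smooth} \Bigl[\frac{(\log Q)^{(M)}}{1+z}\Bigr]\ll\frac{u^{M-1}}T.
\end{equation}

It remains to remove the smoothing, which we do by the usual one-sided
argument. With $\rho(dv)=\nu(dv)-(1-e^{-v})\,dv$ we have
\[
\log Q(z)=\int e^{-zv}(1-e^{-\sigma_1v})\,\frac{\rho(dv)}v.
\]
Put $w(v)=(v/u)^{M-1}e^{-v/u}(1-e^{-\sigma_1v})$ and
\[
f(y)=\int_{[0,y]}e^{-(1+\sigma_0)(y-v)}w(v)\,\rho(dv),
\]
with $f(y)=0$ for $y<0$. The measure $w\rho$ is finite, so
$K=\sup|f|$ is finite. Estimate (\ref{smooth}) says that
$f*\varphi_T\ll1/T$ uniformly. As $0\le w\ll1$ and $\rho(dv)\ge-dv$,
\[
f(y+h)\ge f(y)-C(K+1)h\qquad(h\ge0).
\]
Choose $B$ with $\int_{-B}^B\varphi\ge3/4$, and let $|f(y)|$ approach
$K$. Evaluate $f*\varphi_T$ at $y+B/T$ if $f(y)>0$, and at $y-B/T$
otherwise. This gives
\[
\sup|f*\varphi_T|\ge K/2-2BC(K+1)/T.
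\]
Hence $K\ll1/T$.

Finally, $w\rho=df+(1+\sigma_0)f\,dv$. On $[u/2,u]$ the function
$e^v/w(v)$ and its derivative are $O(e^v)$. Integration by parts
therefore gives
\[
\int_{(u/2,u]}e^v\,\rho(dv)\ll e^u/T.
\]
The left-hand side equals $\psi(x)-x+O(\sqrt x\log x)$, because
$\psi(\sqrt x)\ll\sqrt x\,D(1/u)$. This proves (\ref{pnt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The system is built from blocks indexed by $n\ge1$. We omit the index
when only one block is involved. In this proof the implied constants
do not depend on $n$ or $k$.

\medskip\noindent\emph{The profiles.}
Let $\eps=\eps_n$ tend to $0$, with $0<\eps<1/(3\gamma)$. Choose an
admissible profile and $s_0$ such that
\[
\kappa':=-Z_1(s_0)>\max\{\kappa-\eps,1/\beta\}.
\]
Since (\ref{A1}) is automatic for $s\le1/\gamma$, we may assume that
all $\tau_k\ge1/\gamma$. By (\ref{tau}) we have $\tau_1'=\tau_1$, for
otherwise $|Z_1|\le1/\beta$. So we may assume that $s_0\le\tau_1$, and
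then
\[
1/\beta<s_0\le S:=(1+\kappa')/\beta.
\]
Note that $S\to1/\delta$ as $n\to\infty$.

Replace $\mu_s$ by the uniform measure for $s<\eps$ and for $s>s_0$,
except that on $S<s<S+\eps$ we put
$\mu_s=(1-\cos\theta)\,d\theta/2\pi$. Set $\tau_1=\tau_1'=S+\eps$. For
$k\ge2$ replace $\tau_k$ and $\tau_k'$ by their minima with $s_0$. The
new profile satisfies (\ref{A2}), and
\begin{equation}
\label{slack} \beta s+Z_k(s)\le1+2\gamma\eps\quad(s\le\tau_k+\eps),
\qquad Z_1(\infty)=-\kappa+O(\eps).
\end{equation}

\medskip\noindent\emph{The primes.}
Choose $T=T_n$ and put
\[
t_n=T^{1+3\gamma\eps},\qquad I_n=[T^{-S-\eps},T^{-\eps}].
\]
We take the $T_n$ so large that the intervals $I_n$ are disjoint,
$100\le T_n\le\log T_{n+1}$, and
\begin{equation}
\label{Tlarge} T^\eps\ge(\log T)^n+2(S+2)^2\log^2T.
\end{equation}
For $\lambda=T^{-s}\in I_n$, regard $\mu_s$ as a measure on $(0,2\pi]$.
Let $m_\lambda$ be $2\pi/t_n$ times the sum of its images under the
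maps $\theta\mapsto(\theta+2\pi j)/t_n$, $j\ge0$. For all other
$\lambda\in(0,1)$, let $m_\lambda$ be Lebesgue measure on $(0,\infty)$.
Define a non-decreasing right-continuous function $\Pi$ by $\Pi(1)=0$
and
\[
e^{-v}\,d\Pi(e^v)=\int_0^1e^{-\lambda v}m_\lambda(dv)\,d\lambda.
\]
Our primes are defined by $\pi(x)=\lfloor\Pi(x)\rfloor$.

\medskip\noindent\emph{The zeta function.}
For $\lambda=T^{-s}\in I_n$, the Laplace transform of $m_\lambda$ is
\[
\widehat m_\lambda(w)=\frac{2\pi/t_n}{1-e^{-2\pi w/t_n}}
\int_{(0,2\pi]}e^{-w\theta/t_n}\,d\mu_s(\theta).
\]
If $|\Re w|\le2$ and $|\Im w-kt_n|\le t_n/2$ with $k\in\mathbb Z$, this
equals $c_{|k|}(s)/(w-ikt_n)+O(1/t_n)$, where $c_0=1$ and the error is
holomorphic. Hence
\[
\int_1^\infty x^{-1-z}\,d\Pi(x)=\log\frac{1+z}z+\sum_n\Lambda_n(z),
\]
where for $|\sigma|\le1$ and $|t-kt_n|\le t_n/2$,
\begin{equation}
\label{block}
\Lambda_n(z)=\int_{I_n}\Bigl(\widehat m_\lambda(z+\lambda)
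-\frac1{z+\lambda}\Bigr)d\lambda=L_{|k|}(z-ikt_n)+O(1/t_n).
\end{equation}
Here the error is holomorphic, $L_0=0$, and for $k\ge1$
\[
L_k(z)=\int_{I_n}c_k\Bigl(\frac{\log(1/\lambda)}{\log T}\Bigr)
\frac{d\lambda}{z+\lambda}\qquad(z\notin-I_n).
\]

We need two facts about $L_k$. First, $L_k(z)\ll1$ for $|z|\ge1$, and
splitting the integral at $\lambda=|z|$ gives
\begin{equation}
\label{sector} L_k(z)=Z_k(s)\log T+O(1)
\qquad(|z|=T^{-s}\le1,\ |\arg z|\le3\pi/4).
\end{equation}
Second, by (\ref{A2}), the range $\lambda<T^{-\tau_k}$ contributes to
$e^{L_k}$ the rational factor $(z+T^{-\tau_k'})/(z+T^{-\tau_k})$.
Therefore
\begin{equation}
\label{regular} e^{L_k(z)}\text{ is holomorphic and at most }T^{O(1)}
\text{ in modulus for }\sigma\ge-\tfrac12T^{-\tau_k}.
\end{equation}

Let $u$ be large, and let $n$ be the largest index with
$t_n\le4u^{2\gamma+1}$. Put $r=(\log u)^2/u$. Choose
$R\in[u^{2\gamma+1},u^{2\gamma+1}+2]$ at distance at least $1$ from
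$t_n\mathbb Z$. We work in the rectangle $-r\le\sigma\le1$, $|t|\le R$.

In this rectangle the blocks after the $n$th contribute $O(1)$ to
$\sum_j\Lambda_j$, by (\ref{block}) with $k=0$. Since
$T_{n-1}\ll\log u$, all $\lambda$ belonging to earlier blocks exceed
$2r$. These blocks are thus holomorphic in the rectangle, and they
contribute $O(\sum_{j<n}\log T_j)=O(\log\log u)$.

Passing from $\Pi$ to the primes adds to the logarithm of the zeta
function the term
\[
\int_1^\infty x^{-1-z}\,d(\pi-\Pi)(x)
+\sum_p\sum_{j\ge2}\frac{p^{-j(1+z)}}j.
\]
This is holomorphic in the rectangle, and the double sum is bounded.
As $|\pi-\Pi|\le1$, integration by parts shows that the range $x>R^2$
contributes $O(1)$. The range $x\le R^2$ contributes
\[
\ll1+\int_1^\infty x^{-1-1/\log R}\,d\Pi(x)\ll\log\log u,
\]
again by (\ref{block}) with $k=0$. So in the part of the rectangle
where $|t-kt_n|\le t_n/2$,
\begin{equation}
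\label{factor} F(z)=\zeta(1+z)=\frac{1+z}z
\exp\bigl(L_{|k|}(z-ikt_n)+O(\log\log u)\bigr),
\end{equation}
with a holomorphic error term. Taking $u=T_n$ and $z=it_n$, we obtain
from (\ref{slack}) that $|\zeta(1+it_n)|=t_n^{-\kappa+o(1)}$.

\medskip\noindent\emph{The integers.}
By (\ref{factor}), $F$ has a simple pole at $0$, with a residue $A>0$.
For $h=\pm u^{-\gamma}$, Laplace inversion gives
\begin{equation}
\label{perron} \frac{e^{-u}}h\int_0^hN(e^{u+y})\,dy
=\frac1{2\pi i}\int_{\sigma=1/u}F(z)V(z)e^{uz}\,dz,
\end{equation}
where
\[
V(z)=\frac{e^{(1+z)h}-1}{h(1+z)^2}
\ll\min\Bigl\{\frac1{|1+z|},\frac{u^\gamma}{|1+z|^2}\Bigr\}.
\]
On the line of integration $F\ll u$, so the part with $|t|>R$ is
$O(u^{-\gamma})$.

Move the remaining part to $\sigma=-r$, making a detour for each
$k\ne0$ with $|k|t_n<R$ and $u\le T^{\tau_{|k|}+\eps}$. The detour
consists of the two segments
\[
z=ikt_n+\frac1u+ye^{\pm3\pi i/4},\qquad0\le y\le\sqrt2\,(r+1/u).
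\]
If $u>T^{\tau_{|k|}+\eps}$, then $T^{-\tau_{|k|}}\ge2r$ by
(\ref{Tlarge}), and (\ref{regular}) shows that no detour is needed.
Thus we cross only the pole at $0$, which contributes
$AV(0)=A+O(u^{-\gamma})$.

The horizontal segments contribute $O(u^{-\gamma})$. On the vertical
segments $|F|\le u^{O(1)}$, by (\ref{sector})--(\ref{factor}), while
$|e^{uz}|=e^{-\log^2u}$. These are also negligible. Write $u=T^s$. On a
detour, (\ref{sector}), (\ref{slack}) and $|Z_{|k|}'|\le1$ give
\[
e^{L_{|k|}(z-ikt_n)}\ll T^{Z_{|k|}(s)}(1+uy)
\le T^{1+2\gamma\eps}u^{-\beta}(1+uy).
\]
Also $e^{uz}\ll e^{-uy/\sqrt2}$ there. So the detours together
contribute
\[
\ll(\log u)^{O(1)}\,T^{1+2\gamma\eps}u^{-\gamma}
\sum_{1\le k\le R}\frac1{kt_n}
\ll(\log u)^{O(1)}\,T^{-\gamma\eps}u^{-\gamma}.
\]
Detours occur only when $\log u\ll\log T$, so this is $O(u^{-\gamma})$
by (\ref{Tlarge}). Hence (\ref{perron}) equals $A+O(u^{-\gamma})$ for
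both signs of $h$. Since $N$ is non-decreasing, (\ref{hyp}) follows.

\medskip\noindent\emph{The oscillation.}
Put $\psi_0(x)=\int_1^x\log y\,d\Pi(y)$. Then
$\psi(x)=\psi_0(x)+O(x^{2/3})$, and
\[
e^{-v}\,d\psi_0(e^v)=\int_0^1ve^{-\lambda v}m_\lambda(dv)\,d\lambda.
\]
Let $U=(v_0,v_0+\pi/t_n]$ be an interval on which $\cos t_nv\le0$,
with $v_0=T^{S+\eps/2}+O(1)$. We compute the mass of $U$ for this
measure.

The range $\lambda>T^{-S}$ contributes
$O(v_0\exp(-T^{\eps/2}))=o(1/t_n)$. For $\lambda<T^{-S-\eps}$ we have
$m_\lambda(U)\ll1/t_n$, so this range contributes
$O(T^{-\eps/2}/t_n)=o(1/t_n)$. For the remaining $\lambda$ we have
$m_\lambda(dv)=(1-\cos t_nv)\,dv$, and their total weight
$\int ve^{-\lambda v}d\lambda$ is $1+o(1)$. The mass of $U$ is therefore
$(\pi+2+o(1))/t_n$.

It follows that $\psi(e^v)-e^v$ increases by $(2+o(1))e^{v_0}/t_n$
across $U$. If $x=e^v$ for a suitable endpoint $v$ of $U$, then
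\[
|\psi(x)-x|\gg\frac x{t_n}=\frac x{(\log x)^{\delta+o(1)}}.
\]
So (\ref{pnt}) fails for every $\alpha>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound for $\delta$ is part of Lemma \ref{Lprofile}. By the
same lemma, only $s\le1/\delta$ matters in the definition of $\kappa$.
Recall that $\kappa=\beta/\delta-1$. In this proof the implied
constants are absolute, and all profiles are admissible.

Let $c=1/\sqrt2$. For $s\le\tau_2$, the inequality
$3+4\cos\theta+\cos2\theta\ge0$ and (\ref{A1}) give
\[
-Z_1(s)\le\min\Bigl\{s,\frac{1+(3-\beta)s}4\Bigr\}
\le cs+\frac{1-c}\gamma.
\]
Indeed, the three lines meet at $s=1/\gamma$, and $(3-\beta)/4<c<1$.
For almost all $s>\tau_2$ we have $c_1^2\le(1+c_2)/2\le c^2$. So the
bound $-Z_1(s)\le cs+(1-c)/\gamma$ holds for all $s$. Hence
$\beta/\delta-1\le c/\delta+(1-c)/\gamma$, which gives
$\delta\ge\Delta_c(\gamma)$.

Next let $2<s<\tau_1$, and suppose that $\tau_k>s$ for some $k\ge2$.
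Then $Z_1(s)$ and $Z_k(s)$ are at most $1-s/2<0$, while all the other
$Z_j(s)$ are at most $1$. The Fej\'er kernel of order $4k$ gives
\[
0\le s+3(1-s/2)+4k,
\]
so $k\ge s/11$. By (\ref{tau}), for almost every such $s$ we have
$c_k(s)=0$ whenever $2\le k<s/11$. Fej\'er's polynomial
\[
\Bigl|\sum_{j=0}^n\sin\frac{\pi(j+1)}{n+2}\,e^{ij\theta}\Bigr|^2
=\sum_{k=0}^na_k\cos k\theta
\]
has $a_1/a_0=2\cos(\pi/(n+2))$. Taking the largest $n<s/11$, we get
$c_1(s)\ge-1/2-O(s^{-2})$; this is trivial for bounded $s$. Since
$c_1=0$ beyond $\max\{2,\tau_1\}$, it follows that
$-Z_1(s)\le s/2+O(1)$ for all $s$. Thus
$\beta/\delta\le1/(2\delta)+O(1)$, that is, $\delta\gg\gamma-3/2$.

Finally let $\gamma$ be large. Take for $\mu_s$ the unit mass at $\pi$
if $s<1/\gamma$, the uniform measure on the arc $|\theta-\pi|<\pi/2$
if $1/\gamma<s<1/\gamma+2/\gamma^2$, and the uniform measure on the
circle afterwards. For even $k$ we have $c_k=0$ beyond $1/\gamma$. For
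odd $k$ and $s=1/\gamma+y$ with $0\le y\le2/\gamma^2$, we have
$\beta s+Z_k(s)\le1-2/\gamma+\gamma y\le1$. So this profile is
admissible, and
\[
\kappa\ge\frac1\gamma+\frac4{\pi\gamma^2}.
\]

Conversely, take any profile and $s_0\le1/\delta$ with
$-Z_1(s_0)\ge1/\gamma$. Since $\delta\ge\gamma-2$,
\[
\int_0^{s_0}(1+c_1)\,ds\le s_0-\frac1\gamma\le\ell,\qquad
\text{where }\ell=\frac2{\gamma(\gamma-2)}.
\]
For even $k$ we have $1-\cos k\theta\le k^2(1+\cos\theta)$. Hence
$Z_k(s)\ge s-k^2\ell$ for $s\le s_0$, and (\ref{A1}) gives
$\min\{\tau_k,s_0\}\le(1+k^2\ell)/\gamma$. Put
$n=\lfloor\gamma^{1/3}\rfloor$ and $s_1=(1+4n^2\ell)/\gamma$. By
(\ref{tau}), all $c_k$ with even $k$, $2\le k<n$, vanish a.e. on
$(s_1,s_0)$.

The non-negative function $\cos\theta+|\cos\theta|$ has mean $2/\pi$,
and its only odd harmonic is $\cos\theta$. Integrating its Fej\'er mean
of order $n$ against $\mu_s$, we get $2/\pi+(1-1/n)c_1\ge0$ a.e. on
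$(s_1,s_0)$. Therefore
\[
-Z_1(s_0)\le s_1+\frac2\pi\cdot\frac{n\ell}{n-1}
=\frac1\gamma+\frac4{\pi\gamma^2}+O(\gamma^{-7/3}).
\]
We have shown that
$\kappa=1/\gamma+4/(\pi\gamma^2)+O(\gamma^{-7/3})$. Substituting this
in $\delta=(\gamma-1)/(1+\kappa)$ gives the asymptotic formula.
\end{proof}

\end{document}
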